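\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}

\begin{document}
\baselineskip=15pt

\title[A numerical criterion for semistability]{A short proof of the
numerical criterion\\[5pt] for semistable principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J60, 32L05, 14H60}

\keywords{Principal bundle, semistability, numerically effective
bundle, second Chern class}


\begin{abstract}
Consider a principal bundle $E_G$ over a complex projective manifold,
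with $G$ simple, and the line bundle on $E_G/P$ given by a nontrivial
antidominant character of a proper parabolic subgroup $P$. Biswas and
Bruzzo showed that this line bundle is numerically effective exactly
when $E_G$ is semistable and $c_2(\ad(E_G))$ is zero in rational
cohomology. We give a short proof of their theorem and of its version
for reductive groups.

The main step joins an arbitrary curve to a Mehta--Ramanathan curve by
an explicit surface, on which the second curve has positive
self--intersection. The Riemann--Roch theorem on this surface then
carries semistability from the second curve to the first. The proof
needs no flat connections, no filtrations by stable sheaves, and no
induction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected complex projective manifold of dimension
$d\geq 1$, polarized by a very ample line bundle $H$. Take a connected
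reductive complex algebraic group $G$, a parabolic subgroup
$P\subset G$, and a character $\chi$ of $P$. A holomorphic principal
$G$--bundle $E_G$ over $M$ determines the line bundle
$$
L_\chi\,:=\,(E_G\times{\mathbb C}_\chi)/P\,\longrightarrow\,E_G/P\, ,
$$
where $(z,c)\cdot p=(zp,\chi(p)^{-1}c)$. One calls $\chi$
\textit{antidominant} when the line bundle
$\theta_\chi:=(G\times{\mathbb C}_\chi)/P$ on $G/P$ is numerically
effective (\textit{nef}, for short).

Our purpose is to give a short proof of the following theorem of Biswas
and Bruzzo \cite[Theorem 1.1]{BB}.

\begin{theorem}\label{thm.simple}
Suppose that $G$ is simple, $P\neq G$, and $\chi$ is antidominant and
nontrivial. Then $L_\chi$ is nef precisely when $E_G$ is semistable and
$c_2(\ad(E_G))=0$ in $H^4(M,{\mathbb Q})$.
\end{theorem}

For projective bundles over a curve this is Miyaoka's criterion
\cite[Theorem 3.1]{Mi}. For vector bundles in any dimension see
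Nakayama \cite[Chapter IV, Theorem 4.1]{Na}, and Bruzzo and Hern\'andez
Ruip\'erez \cite{BH}.

The difficulty lies in a statement about vector bundles: if $c_1(V)=0$,
then $V$ is nef exactly when it is semistable with $c_2(V)=0$. In
\cite{BB} the two directions are drawn from analytic results of Simpson
\cite{Si}, Donaldson \cite{Do}, and Demailly, Peternell and Schneider
\cite{DPS}. Langer obtained numerical effectiveness algebraically, by
reduction to positive characteristic \cite{La2}. The work closest to
ours is that of Fulger and Langer \cite{FL}, who gave an algebraic proof
valid in every characteristic, with Chern classes taken up to numerical
equivalence. Their result also covers reflexive sheaves, which we do not
consider. It relies on Langer's effective restriction theorem
\cite[Theorem 5.2]{La1}, which controls stable sheaves on special
divisors of large degree (see \cite[Section 4.1]{FL}).

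We prove the statement about vector bundles in full, as Theorem
\ref{thm.vb}. The main simplification is Lemma \ref{lem.join}, which
reduces the problem to a surface in a single step. Given any curve in
$M$, we write down $d-1$ equations in a $\PP^1$--bundle over $M$. They
define a surface containing the given curve, and also a curve of
positive self--intersection on which $V$ is semistable. As a result, the
semistability of $V$ is used only to supply one complete intersection
curve, and stable sheaves play no part. To our knowledge this reduction
is new.

Besides the basic tools of projective geometry, the Borel--Weil theorem
and resolution of singularities of surfaces, we use four standard facts.
They are stated in Section \ref{sec.curve}, and none of them involves
$c_2$. That section also contains a shortened form of the intersection
argument over a curve found in \cite{Mi} and
\cite[Proposition 2.2]{BB}. Section \ref{sec.surface} treats surfaces by
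Bogomolov's method of applying Riemann--Roch to tensor constructions
\cite{Bo}. Symmetric powers and the bound in Eq.~\eqref{eq.curve} are
also among the tools of \cite{FL}, and we claim no originality for the
surface case. Theorem \ref{thm.simple} is proved in Section
\ref{sec.manifold}.

In Section \ref{sec.reductive} we obtain the version for reductive
groups \cite[Theorem 1.2]{BB}:

\begin{theorem}\label{thm.reductive}
Let $G$ be connected and reductive, with center $Z(G)$. Suppose that
$\chi$ is trivial on $Z(G)$, and that $P$ determines, in each simple
factor of $G/Z(G)$, a proper parabolic subgroup on which $\chi$ is
antidominant and nontrivial. Let $\psi:Y\longrightarrow M$ range over
all holomorphic maps from compact connected Riemann surfaces. These
conditions on $E_G$ are equivalent:
\begin{enumerate}
\item $E_G$ is semistable, and $c_2(\ad(E_G))=0$ in
$H^4(M,{\mathbb Q})$.
\item $L_\chi$ is nef.
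\item For all $\psi$ and all reductions $E_P\subset\psi^*E_G$ to $P$,
the line bundle $E_P(\chi):=(E_P\times{\mathbb C}_\chi)/P$ has
nonnegative degree.
\item $\psi^*E_G$ is semistable for all $\psi$.
\end{enumerate}
\end{theorem}

\section{Numerical effectiveness over a curve}\label{sec.curve}

Chern classes are taken in rational cohomology. The letter $Y$ always
denotes a connected smooth projective curve, and $g$ its genus. We write
$\chi(X,F)$ for the Euler characteristic of a sheaf $F$ on $X$. For a
vector bundle $V$, the space $\PP(V)$ parametrizes the one--dimensional
quotients of the fibers, and $V$ is called \textit{nef} if
$\cO_{\PP(V)}(1)$ is nef. Nefness is preserved by pullback, and it can
be tested after pulling back by a surjective morphism of projective
varieties.

Degrees on $M$ are computed with $H$, and semistability of vector
bundles means slope semistability. Following \cite{Ra}, a principal
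bundle $E_G$ is \textit{semistable} if $\deg E_Q(\eta)\geq 0$ whenever
$E_Q$ is a reduction to a parabolic subgroup $Q$, defined outside a
closed subset of codimension at least two, and $\eta$ is an antidominant
character of $Q$ trivial on $Z(G)$. On passing to a power of $\eta$, the
same inequality holds when $\eta$ is only trivial on the identity
component of $Z(G)$. The adjoint bundle $\ad(E_G)$ is self--dual, so
$c_1(\ad(E_G))=0$.

Here are the four facts that we quote.
\begin{enumerate}
\item[(F1)] If $\lambda$ is a nef rational divisor class on a projective
variety, then $\lambda^k\cdot Z\geq0$ for every effective $k$--cycle
$Z$, and the sum of $\lambda$ and an ample rational class is ample
(Kleiman; see \cite[Section 1.4]{Laz}).

\item[(F2)] Over $Y$, a tensor product of semistable vector bundles is
semistable \cite[Theorem 3.1.4]{HL}. So if $V$ is semistable of degree
zero, the same is true of $V^{\otimes n}$, of $\End(V)$, and of their
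direct summands, such as $\Sym^n(V)$.

\item[(F3)] A principal bundle $E_G$ is semistable if and only if
$\ad(E_G)$ is \cite[Proposition 2.10]{AB}; see also \cite{RR}.

\item[(F4)] Let $V$ be a semistable vector bundle over $M$, and let
$a\geq1$. There are integers $e_i>0$ and sections
$s_i\in H^0(M,H^{a+e_i})$, $1\leq i\leq d-1$, whose common zero scheme
is a connected smooth curve $C$ with $V|_C$ semistable (Mehta and
Ramanathan \cite[Theorem 6.1]{MR}).
\end{enumerate}

The next lemma is well known.

\begin{lemma}\label{lem.nef}
For a vector bundle $V$ over $M$ with $c_1(V)=0$, the following are
equivalent:
\begin{enumerate}
\item[(a)] $V$ is nef.
\item[(b)] $\psi^*V$ is semistable for every $\psi:Y\longrightarrow M$.
\item[(c)] No such $\psi^*V$ has a line subbundle of positive degree.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism $Y\longrightarrow\PP(V)$ consists of a map $\psi$ and a
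quotient line bundle of $\psi^*V$. Thus (a) says that all these
quotients have nonnegative degree, while (c) says that $V^*$ is nef. As
$\deg\psi^*V=0$, both follow from (b).

Assume (a), and let $Q$ be a quotient bundle of $\psi^*V$ of rank
$k\geq1$. Then $\cO_{\PP(Q)}(1)$ is a pullback of $\cO_{\PP(V)}(1)$, so
$\deg Q=c_1(\cO_{\PP(Q)}(1))^k\geq0$ by (F1). This gives (b). The same
argument for $V^*$ shows that (c) implies (b).
\end{proof}

\begin{proposition}\label{prop.curve}
Let $G$ be semisimple, and let $\chi$ be an antidominant character of
$P$ which is nontrivial on $P\cap G_j$ for each simple factor $G_j$ of
$G$. If $E_G$ is a principal $G$--bundle over $Y$ for which $L_\chi$ is
nef, then $\ad(E_G)$ is semistable.
\end{proposition}

\begin{proof}
Put $U:=H^0(G/P,\theta_\chi)$, and let $V:=(E_G\times U)/G$ be the
associated vector bundle. Since $G$ has no nontrivial characters, all
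vector bundles associated to $E_G$ have degree zero. We first prove that
$V$ is semistable. (The argument will apply equally after pulling $E_G$
back to another curve.) By Lemma \ref{lem.nef} it is therefore enough to
show that $\deg B\leq0$ for each line subbundle $B\subset V$.

By the Borel--Weil theorem $\theta_\chi$ is globally generated, so it
defines an equivariant morphism $G/P\longrightarrow\PP(U)$. The image
$X$ is a closed orbit which lies in no hyperplane. Let $m:=\dim X$, and
consider the fiber bundle
$$
f\,:\,Z\,:=\,(E_G\times X)/G\,\longrightarrow\,Y\, ,
\qquad Z\,\subset\,\PP(V)\, .
$$
Under the surjection $E_G/P\longrightarrow Z$, the line bundle
$\cO_Z(1)$ pulls back to $L_\chi$. Hence $\lambda:=c_1(\cO_Z(1))$ is
nef.

For large $n$ the higher direct images of $\cO_Z(n)$ vanish. The bundle
$f_*\cO_Z(n)$ is associated to the $G$--module $H^0(X,\cO_X(n))$, so it
has degree zero. Consequently
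$$
\chi(Z,\cO_Z(n))\,=\,(1-g)\,h^0(X,\cO_X(n))\,=\,O(n^m)\, .
$$
As $\dim Z=m+1$, this means that $\lambda^{m+1}=0$.

The composition $f^*B\longrightarrow f^*V\longrightarrow\cO_Z(1)$ is
nonzero, because $X$ lies in no hyperplane. Applying (F1) to its divisor
of zeros, we get
$$
0\,\leq\,\lambda^m\cdot(\lambda-f^*c_1(B))\,=\,-\deg B\cdot\deg X\, .
$$
So $\deg B\leq0$, and $V$ is semistable.

Evaluation at the base point of $G/P$ is a surjection of $P$--modules
$U\longrightarrow{\mathbb C}_\chi$. Hence no $G_j$ acts trivially on
$U$, and the Lie algebra of $G$ embeds in $\End(U)$. By complete
reducibility $\ad(E_G)$ is a direct summand of $\End(V)$, and it is
semistable by (F2).
\end{proof}

\section{Vector bundles over a surface}\label{sec.surface}

Let $S$ be a connected smooth projective surface, and let $C\subset S$
be a connected smooth curve with $C^2>0$. It matters for Section
\ref{sec.manifold} that $C$ need not be ample. Denote by $\mathcal W$
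the class of nonzero vector bundles $W$ over $S$, of any rank, such that
$c_1(W)=0$ and $W|_C$ is semistable. This class is closed under duals
and, by (F2), under tensor powers and symmetric powers. We regard
$c_2(W)$ as an integer.

\begin{lemma}\label{lem.bound}
Fix a line bundle $A$ over $S$. For $W\in\mathcal W$, the numbers
$h^0(S,W\otimes A)$ and $h^2(S,W\otimes A)$ are $O(\rk W)$, and
$$
h^1(S,W\otimes A)\,=\,c_2(W)+O(\rk W)\, .
$$
The implied constants depend only on $S$, $C$ and $A$.
\end{lemma}

\begin{proof}
For any line bundle $B$ over $C$ we have
\begin{equation}\label{eq.curve}
h^0(C,W|_C\otimes B)\,\leq\,\rk W\cdot\max\{\deg B+1,\,0\}\, .
\end{equation}
Indeed, semistability makes the left side zero when $\deg B<0$, and
twisting by a point raises it by at most $\rk W$. Filter the sections of
$W\otimes A$ by their order of vanishing along $C$. The $k$--th graded
piece embeds in $H^0(C,(W\otimes A(-kC))|_C)$, so Eq.~\eqref{eq.curve}
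gives
$$
h^0(S,W\otimes A)\,\leq\,
\rk W\cdot\sum_{k\geq0}\max\{A\cdot C-kC^2+1,\,0\}\, .
$$
The sum is finite because $C^2>0$. The bound for $h^2$ follows by Serre
duality, as $W^*\in\mathcal W$. The assertion on $h^1$ now follows from
the Riemann--Roch formula
$\chi(S,W\otimes A)=\rk W\cdot\chi(S,A)-c_2(W)$.
\end{proof}

\begin{proposition}\label{prop.surface}
Every $V\in\mathcal W$ satisfies $c_2(V)\geq0$. If $c_2(V)=0$, then $V$
is nef.
\end{proposition}

\begin{proof}
Let $r:=\rk V$. The Chern character of $V$ is $r-c_2(V)$, whence
$c_2(V^{\otimes n})=nr^{n-1}c_2(V)$. By Lemma \ref{lem.bound},
$$
0\,\leq\,h^1(S,V^{\otimes n})\,=\,nr^{n-1}c_2(V)+O(r^n)\, .
$$
Letting $n\to\infty$ yields $c_2(V)\geq0$, which is Bogomolov's
inequality.

Now assume that $c_2(V)=0$. Put $W_n:=\Sym^n(V)$ and
$r_n:=\rk W_n=\binom{n+r-1}{r-1}$. By the splitting principle,
$c_2(W_n)=0$. We claim that for each fixed coherent sheaf $F$ on $S$,
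\begin{equation}\label{eq.coherent}
h^i(S,W_n\otimes F)\,=\,O(r_n)\, ,\qquad i\,=\,1,2\, .
\end{equation}
Choose an exact sequence $0\to F'\to A^{\oplus N}\to F\to0$ with $A$ a
line bundle. Then
\begin{align*}
h^2(S,W_n\otimes F)\,&\leq\,N\,h^2(S,W_n\otimes A)\, ,\\
h^1(S,W_n\otimes F)\,&\leq\,N\,h^1(S,W_n\otimes A)
+h^2(S,W_n\otimes F')\, .
\end{align*}
By Lemma \ref{lem.bound}, the first inequality proves the claim for
$i=2$ and all $F$. The second then proves it for $i=1$.

We check condition (c) of Lemma \ref{lem.nef}. Let
$\psi:Y\longrightarrow S$ be a morphism, which we may assume to be
nonconstant, hence finite. Riemann--Roch on $Y$ and
Eq.~\eqref{eq.coherent} give
$$
h^0(Y,\psi^*W_n)\,=\,h^1(S,W_n\otimes\psi_*\cO_Y)+(1-g)r_n
\,=\,O(r_n)\, .
$$
If $B\subset\psi^*V$ is a line subbundle, multiplication in the
symmetric algebra embeds $B^{\otimes n}\otimes\psi^*W_n$ in
$\psi^*W_{2n}$. Therefore
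$$
r_n(n\deg B+1-g)\,=\,\chi(Y,B^{\otimes n}\otimes\psi^*W_n)
\,\leq\,h^0(Y,\psi^*W_{2n})\,=\,O(r_{2n})\, .
$$
Since $r_{2n}\leq2^{r-1}r_n$, the numbers $n\deg B$ are bounded above.
Thus $\deg B\leq0$, and $V$ is nef.
\end{proof}

\section{Bundles over a projective manifold}\label{sec.manifold}

The following lemma joins two complete intersection curves by a surface.
The first curve may be singular and reducible. The second is cut out by
equations of higher degree, and this is the source of its positive
self--intersection. The case $d=1$ is included: there are then no
equations, and both curves are $M$.

\begin{lemma}\label{lem.join}
Let $a,e_1,\ldots,e_{d-1}$ be positive integers, and take sections
$$
t_i\,\in\,H^0(M,H^a)\, ,\qquad s_i\,\in\,H^0(M,H^{a+e_i})\, ,
\qquad 1\leq i\leq d-1\, .
$$
Assume that the common zero set $\Gamma$ of the $t_i$ has dimension one,
and that the common zero scheme $C$ of the $s_i$ is a connected smooth
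curve. Then there is a morphism $\rho:S\longrightarrow M$ from a
connected smooth projective surface such that
\begin{enumerate}
\item[(i)] $\rho(S)$ contains $\Gamma$, and
\item[(ii)] $\rho$ maps some curve $C'\subset S$ with $(C')^2>0$
isomorphically onto $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q:\Pi:=\PP(\cO_M\oplus H)\longrightarrow M$ be the projection. The
two summands provide homogeneous coordinates on the fibers,
$$
u\,\in\,H^0(\Pi,\cO_\Pi(1))\, ,\qquad
v\,\in\,H^0(\Pi,\cO_\Pi(1)\otimes q^*H^{-1})\, .
$$
Their divisors $M_u$ and $M_v$ are disjoint, and $q$ identifies each of
them with $M$. Define a subscheme $T\subset\Pi$ by the equations
\begin{equation}\label{eq.T}
v^{e_i}s_i\,=\,u^{e_i}t_i\, ,\qquad 1\leq i\leq d-1\, ;
\end{equation}
both sides are sections of $\cO_\Pi(e_i)\otimes q^*H^a$. Then
$T\cap M_u=C$ as schemes, and $T\cap M_v=\Gamma$ as sets.

The equation $u=0$ and the $d-1$ equations in Eq.~\eqref{eq.T} cut out
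the smooth curve $C$ in the manifold $\Pi$ of dimension $d+1$. So their
differentials are independent along $C$. It follows that $T$ is a smooth
surface near $C$, and that $C$ is the divisor of $u$ on it.

We show that $T$ is irreducible. Let $T_0$ be an irreducible component,
with its reduced structure. It has dimension at least two, so it is not
contained in $M_v$, and $q(T_0)$ is not a point. The line bundle
$q^*H|_{T_0}$ is thus globally generated and nontrivial, and its inverse
has no nonzero section. If $T_0$ were disjoint from $M_u$, then $v/u$
would be such a section. Hence $T_0\cap M_u$ is nonempty. It has
dimension at least one, so it is all of $C$. But $T$ is smooth along
$C$, so only one component can contain $C$.

Let $S\longrightarrow T_{\rm red}$ be a projective resolution which is
an isomorphism over the smooth locus, and let $\rho$ be its composition
with $q$. Then $\rho(S)=q(T)\supset\Gamma$. Let $C'\subset S$ be the
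inverse image of $T\cap M_u$. Since $v$ vanishes nowhere on $M_u$, we
have $\cO_\Pi(1)|_{M_u}\cong H$, and therefore
$(C')^2=\deg(H|_C)>0$.
\end{proof}

\begin{theorem}\label{thm.vb}
A vector bundle $V$ over $M$ with $c_1(V)=0$ is nef if and only if it is
semistable and $c_2(V)=0$ in $H^4(M,{\mathbb Q})$.
\end{theorem}

\begin{proof}
Let $\pi:\PP(V)\longrightarrow M$ be the projection. Put
$\xi:=c_1(\cO_{\PP(V)}(1))$, $h:=c_1(H)$ and $r:=\rk V$.

Suppose first that $V$ is semistable with $c_2(V)=0$, and let
$D\subset\PP(V)$ be an irreducible curve. Choose $a\geq1$ such that the
ideal sheaf of $\pi(D)$, twisted by $H^a$, is globally generated. The
common zero set $\Gamma$ of $d-1$ general sections $t_i$ of this sheaf
has dimension one and contains $\pi(D)$. Take $s_i$ as in (F4), and let
$\rho:S\longrightarrow M$ be given by Lemma \ref{lem.join}. The bundle
$\rho^*V$ has $c_1=c_2=0$, and it is semistable on $C'$. By Proposition
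\ref{prop.surface} it is nef. The image of
$\PP(\rho^*V)\longrightarrow\PP(V)$ contains $D$, so $\xi\cdot D\geq0$.
Hence $V$ is nef.

Conversely, suppose that $V$ is nef. By Lemma \ref{lem.nef} it is
semistable on every connected smooth curve in $M$. A saturated subsheaf
of $V$ is a subbundle outside codimension two, so it restricts to a
subbundle of the same degree on the intersection of $d-1$ general
members of $|H|$. Its degree is therefore at most zero, and $V$ is
semistable.

It remains to show that $c_2(V)=0$, and we may assume that $d\geq2$.
Apply the first part of Proposition \ref{prop.surface} to the
intersection $S$ of $d-2$ general members of $|H|$, with $C$ a general
hyperplane section of $S$. This gives
\begin{equation}\label{eq.bog}
c_2(V)\cdot h^{d-2}\,\geq\,0\, .
\end{equation}

The class $\xi$ is nef, and $\xi+k\pi^*h$ is ample for large $k$. By
(F1), $\xi+\epsilon\pi^*h$ is ample for every rational $\epsilon>0$.
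Hence
$$
z_\epsilon\,:=\,\pi_*\big((\xi+\epsilon\pi^*h)^{r+1}\big)
\,\in\,H^4(M,{\mathbb Q})
$$
is the class of an effective $(d-2)$--cycle with rational coefficients.
As $\epsilon\to0$ it converges to the Segre class
$$
\pi_*(\xi^{r+1})\,=\,c_1(V)^2-c_2(V)\,=\,-c_2(V)\, .
$$

We finish with the usual bound of a cycle by its volume. Let $\omega$ be
a K\"ahler form representing $h$, and let $\alpha$ be any closed real
$(2d-4)$--form on $M$. By compactness there is a constant $K>0$ such
that $-K\omega^{d-2}\leq\alpha\leq K\omega^{d-2}$ on all complex
$(d-2)$--dimensional subspaces of the tangent spaces of $M$. Integration
over an effective cycle representing $z_\epsilon$ gives
$|z_\epsilon\cdot[\alpha]|\leq K\,z_\epsilon\cdot h^{d-2}$. Letting
$\epsilon\to0$ and using Eq.~\eqref{eq.bog}, we obtain
$$
|c_2(V)\cdot[\alpha]|\,\leq\,-K\,c_2(V)\cdot h^{d-2}\,\leq\,0\, .
$$
By Poincar\'e duality, $c_2(V)=0$.
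\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.simple}]
Suppose that $L_\chi$ is nef. For each $\psi:Y\longrightarrow M$, the
corresponding line bundle over $(\psi^*E_G)/P$ is a pullback of
$L_\chi$, so $\psi^*\ad(E_G)$ is semistable by Proposition
\ref{prop.curve}. Thus $\ad(E_G)$ is nef by Lemma \ref{lem.nef}. Theorem
\ref{thm.vb} and (F3) show that $c_2(\ad(E_G))=0$ and that $E_G$ is
semistable.

Conversely, suppose that $E_G$ is semistable with $c_2(\ad(E_G))=0$.
Then $\ad(E_G)$ is nef by (F3) and Theorem \ref{thm.vb}, so every
$\psi^*E_G$ is semistable by Lemma \ref{lem.nef} and (F3). A morphism
$\sigma:Y\longrightarrow E_G/P$ is the same thing as a map
$\psi:Y\longrightarrow M$ together with a reduction
$E_P\subset\psi^*E_G$, and under this correspondence
\begin{equation}\label{eq.taut}
\sigma^*L_\chi\,=\,E_P(\chi)\, .
\end{equation}
The right side has nonnegative degree by the definition of
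semistability. Hence $L_\chi$ is nef.
\end{proof}

\begin{remark}
For $d\geq2$, the proof that a semistable $V$ with $c_1(V)=0$ is nef
needs only $c_2(V)\cdot h^{d-2}=0$. Indeed, put
$\zeta:=c_1(\cO_\Pi(1))$. The surface $T$ is generically reduced, with
class $\prod_i(e_i\zeta+aq^*h)$, and $\zeta^2=\zeta\cdot q^*h$ because
$M_u$ and $M_v$ are disjoint. So $\rho_*[S]$ is a multiple of $h^{d-2}$,
and the weaker condition already gives $c_2(\rho^*V)=0$.
\end{remark}

\section{Extension to reductive groups}\label{sec.reductive}

The group $G$ is now connected and reductive, and $(P,\chi)$ satisfies
the hypotheses of Theorem \ref{thm.reductive}.

\begin{proof}[Proof of Theorem \ref{thm.reductive}]
Statement (1) is equivalent to the nefness of $\ad(E_G)$, by (F3) and
Theorem \ref{thm.vb}. So is statement (4), by (F3) and Lemma
\ref{lem.nef}. The definition of semistability shows that (4) implies
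(3), and Eq.~\eqref{eq.taut} shows that (3) is equivalent to (2).

Finally, assume (2). The group $G':=G/Z(G)$ is semisimple, and $\chi$
descends to $P':=P/Z(G)$. For the principal $G'$--bundle
$E_{G'}:=E_G/Z(G)$ we have $E_{G'}/P'=E_G/P$, with the same line bundle
$L_\chi$. By Proposition \ref{prop.curve}, the degree zero bundle
$\psi^*\ad(E_{G'})$ is semistable for every $\psi:Y\longrightarrow M$.
Since $\ad(E_G)$ is the direct sum of $\ad(E_{G'})$ and a trivial
bundle, $\psi^*\ad(E_G)$ is semistable as well. Now (F3) gives (4).
\end{proof}

\end{document}
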